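# Belief propagation and the AT line: solving the diluted TAP equations at fixed system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belief propagation is the analogue of the TAP iteration for spin glasses of bounded degree. We prove that it converges on the finite graph, exponentially fast and to an exact solution of the Bethe equations, whenever its distributional recursion tends to a linearly stable fixed point satisfying the strict de Almeida–Thouless (AT) condition. The result covers random regular graphs and all regular graphs of logarithmic girth, with arbitrary bounded i.i.d. couplings and fields. The AT condition is also necessary, unless the fixed point is a point mass. For symmetric couplings we obtain convergence from any starting point at all temperatures above the spin glass transition. For large fixed degree we obtain it up to the AT line.

## 1. Introduction and main results

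Fix $d\ge3$, put $b=d-1$, and let $G_N$ be a simple $d$-regular graph on $N$ vertices. Its edges carry i.i.d. couplings $J_{ij}$ and, independently, its vertices carry i.i.d. fields $h_i$. Both laws have bounded support and do not depend on $N$, and $\mathbb P(J\neq0)>0$. The Gibbs weight is $\exp(\sum J_{ij}\sigma_i\sigma_j+\sum h_i\sigma_i)$, so the temperature is absorbed in the disorder.

Let $\mathcal E$ be the set of directed edges. Write $c\to e$ if $c=(k,i)$ and $e=(i,j)$ with $k\ne j$. In this model the TAP equations are replaced by the *Bethe equations* for the effective fields,
$$x_e=h_i+\sum_{c\to e}f_{J_c}(x_c),\quad e=(i,j),\qquad f_J(x)=\operatorname{artanh}(\tanh J\tanh x).\tag{1}$$
The TAP iteration is replaced by *belief propagation* (BP),
$$x^{(k+1)}_e=h_i+\sum_{c\to e}f_{J_c}(x^{(k)}_c).\tag{2}$$
Fix $K\ge\|h\|_\infty+b\|J\|_\infty$, so that (2) preserves $[-K,K]^{\mathcal E}$. All starting points lie in this cube. Put $\theta=\tanh\|J\|_\infty<1$.

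For the Sherrington–Kirkpatrick (SK) model, Gufler, Schertzer and Schmidt [GSS] show that the AT condition is equivalent to *pseudo-convergence* of the TAP iteration. For (2), this notion reads
$$\lim_{k,l\to\infty}\limsup_{N\to\infty}\frac1{|\mathcal E|}\sum_e\mathbb E\big(x^{(k)}_e-x_e^{(l)}\big)^2=0.\tag{3}$$
They point out that true solutions require $k\to\infty$ at fixed $N$, and they propose diluted models as a further problem. We treat the two questions together.

**The AT condition.** Let $\mathbb T$ be the rooted $b$-ary tree, with independent $(h_v,J_v)$ at its nodes. Consider the recursion
$$X_u=h_u+\sum_{c\text{ child of }u}f_{J_c}(X_c).\tag{4}$$
For i.i.d. inputs it defines a map $\Lambda$ on laws on $[-K,K]$. Let $\nu$ be a fixed point of $\Lambda$; one exists by Schauder's theorem. Set
$$\mathcal D_k=\sigma(h_v,\ |v|<k;\ J_v,\ 1\le|v|\le k).$$
There is a stationary solution of (4) in which the $X_v$, $|v|=k$, are i.i.d. with law $\nu$ and independent of $\mathcal D_k$. Write $X=X_\emptyset$ and
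$$W_v=f'_{J_v}(X_v),\qquad T_v=\prod_{\emptyset<c\le v}W_c,\qquad \chi_k=\sum_{|v|=k}\mathbb E\,T_v^2,\qquad\lambda=\lim_k\chi_k^{1/k}.$$
Here $c\le v$ means that $c$ is $v$ or an ancestor of $v$. The limit exists by (17) below. The *AT condition* is $\lambda\le1$.

The derivative of $\Lambda$ at $\nu$, acting on displacements $x\mapsto x+\epsilon g(x)$, is
$$\mathcal Lg(X)=\mathbb E\Big[\sum_{|c|=1}W_c\,g(X_c)\,\Big|\,X\Big],\qquad g\in L^2(\nu).$$
Let $\lambda_L$ be its spectral radius. We call $\nu$ *linearly stable* if $\lambda_L<1$.

We use two assumptions.

* **A1)** For some fixed $\gamma>0$, each ball of radius $\gamma\log N$ in $G_N$ contains at most one cycle.
* **A2)** The $x_e^{(0)}$ are independent of each other and of the disorder. Their laws lie in a fixed set $\mathcal I$ that is *attracted by* $\nu$. This means that if (4) is started at depth $k$ from independent values with laws in $\mathcal I$, then the law of the root value $Y^{(k)}$ tends weakly to $\nu$, uniformly in these choices.

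A uniformly random $d$-regular graph satisfies A1) with probability tending to one [LS, Lemma 2.1]. For an i.i.d. start with law $\nu_0$, A2) says that $\Lambda^k\nu_0\to\nu$.

**Theorem 1 (Convergence at fixed size).** *Assume A1), A2), $\lambda<1$ and $\lambda_L<1$. There are $C<\infty$ and $\kappa_*<1$ such that, for every $D>0$ and all large $N$, the following holds with probability at least $1-N^{-D}$. The iteration (2) converges to a solution $x^{(\infty)}$ of (1), and*
$$\|x^{(k)}-x^{(\infty)}\|_\infty\le CN\kappa_*^{\,k}\qquad\text{for all }k\ge0.$$
*The empirical law of $x^{(\infty)}$ tends to $\nu$ in probability, and*
$$\lim_{k\to\infty}\limsup_{N\to\infty}\frac1{|\mathcal E|}\sum_e\mathbb E\sup_{l\ge k}\big(x_e^{(l)}-x_e^{(k)}\big)^2=0.\tag{5}$$

Thus $O(\log(N/\epsilon))$ iterations solve (1) to accuracy $\epsilon$. The threshold $\lambda=1$ cannot be moved, even for the weaker notion (3).

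**Theorem 2 (Necessity of the AT condition).** *Assume A1), and let the start be i.i.d. with law $\nu_0$, independent of the disorder. If (3) holds, then $\Lambda^k\nu_0$ converges to a fixed point $\nu$ that is a point mass or satisfies $\lambda\le1$. Conversely, (3) holds if $\Lambda^k\nu_0\to\nu$ and $\lambda<1$.*

In the next two statements, all hypotheses on $\nu$ are verified.

**Corollary 3 (Every degree).** *Assume A1), let $J$ be symmetric, and put $\lambda_0=b\,\mathbb E\tanh^2J$.*

*(a) If $\lambda_0<1$, the conclusions of Theorem 1 hold for every law of the fields and every deterministic start.*

*(b) If $\lambda_0>1$ and $h\equiv0$, then (3) fails for every i.i.d. start with $\nu_0\ne\delta_0$.*

For $\beta>0$, a constant field $h\neq0$ and a standard Gaussian $Z$, let $q$ be the fixed point of $\phi(t)=\mathbb E\tanh^2(h+\beta\sqrt tZ)$. Put $\alpha=\beta^2\,\mathbb E\cosh^{-4}(h+\beta\sqrt qZ)$. The AT line of the SK model is $\alpha=1$.

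**Corollary 4 (Up to the AT line).** *Let $\alpha\ne1$, and let $J=\pm\beta/\sqrt b$ with fair signs. There is $d_0(\beta,h)$ such that the following holds under A1) for every fixed $d\ge d_0$.*

*(a) If $\alpha<1$, the conclusions of Theorem 1 hold for every deterministic start.*

*(b) If $\alpha>1$, then (3) fails for every i.i.d. start.*

**Remark 5.** We do not treat the case $\lambda=1$ or graphs of unbounded degree. For $\lambda>1$ we prove that (3) fails, but do not exclude that the orbit is trapped after a time growing with $N$. Whether $x^{(\infty)}$ describes the Gibbs marginals is a separate question, which we do not address.

Section 2 outlines the argument and Section 3 discusses earlier work. Section 4 proves Theorem 1 from an estimate on the tree, which is established in Section 5. Section 6 proves the corollaries and Section 7 proves Theorem 2.

## 2. Sketch of the proof and the picture behind it

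The first step takes place on the tree. Let $\mathcal S_v$ be generated by $X_v$, $h_v$, the variables at all strict descendants of $v$, and any further independent randomness attached to these nodes. It does not involve $J_v$.

**Theorem 6 (Decay on the tree).** *Assume $\lambda,\lambda_L<1$ and that $\mathcal I$ is attracted by $\nu$. Fix $\kappa$ with $\max\{\frac12,\theta,\sqrt\lambda,\lambda_L\}<\kappa<1$. For every $p<\infty$ there is $C_p$ such that for all $k$:*

*(a) If the $\zeta_v$, $|v|=k$, are $\mathcal S_v$-measurable with values in the unit ball of a Euclidean space of any dimension, then $\big\|\sum_{|v|=k}T_v\zeta_v\big\|_{L^p}\le C_p\kappa^k$.*

*(b) With $X^{[k]}=\mathbb E[X\mid\mathcal D_k]$, we have $\|Y^{(k)}-X\|_{L^p}+\|X^{[k]}-X\|_{L^p}\le C_p\kappa^k$.*

This controls (2) for a small multiple of $\log N$ steps, after which the increments have size $N^{-c}$. That is too large for a deterministic contraction argument. At later times the recursion wraps around the graph and reuses the same disorder. Taking absolute values costs up to $b\theta$ per step, and $b\theta$ is of order $\sqrt d$ in Corollary 4. We must therefore show that the cancellations in (a) survive the loops.

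The second step is a cavity argument. The cancellations persist if the input at each leaf is nearly insensitive to the disorder in the other nearby branches. That disorder can reach the leaf only along long loops. Its effect is thus governed by long products of the linearised iteration.

In the third step we bound the Euclidean norms of the rows and columns of these products, by the same cavity argument. Rows are vector-valued messages, to which (a) applies. Columns become rows after reversing all edges, by the symmetry of linear response. Decay then implies insensitivity, and insensitivity implies decay for another $c\log N$ steps. After boundedly many rounds the increments are below any prescribed power of $N$, and a deterministic argument takes over.

Beyond the AT line the total influence of the boundary grows like $\lambda^k$. A second moment argument shows that a fixed amount of variance then comes from arbitrarily distant boundary values, so the iterates keep changing.

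## 3. Previous work: the dense iteration and contraction criteria

Bolthausen [Bo] proved pseudo-convergence of a TAP iteration up to the AT line. The paper [GSS] allows the finite-size Onsager term and arbitrary starts independent of the disorder. Lopatto [Lo] proved replica symmetry of the SK model in the same region. For a dense planted model at large signal strength, convergence at fixed size is in [CFM].

On sparse graphs the AT criterion goes back to Thouless [Th]; see also [CCCST, MP]. That it should govern the convergence of BP was argued heuristically and numerically by Kabashima [Ka] and by Mooij and Kappen [MK1]. The rigorous results known to us fall short of this prediction in different ways.

* The criteria of [TJ, IFW, MK2] are of uniqueness type and ignore signs. For the couplings of Corollary 4 the basic one requires $b\tanh(\beta/\sqrt b)<1$, that is, $\beta=O(d^{-1/2})$.
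* Koehler [Ko] proves convergence at all temperatures for ferromagnets, using monotonicity. Korada and Urbanke [KU] exchange the limits in $k$ and $N$ for certain decoders below threshold, using expansion.
* Spectral bounds for randomly signed graphs, such as [MOP], give the linear stability of the solution $x=0$ at zero field. They do not follow the nonlinear orbit. In a field, the solution is moreover unknown and depends on all of the disorder.
* Theorem 2 is a criterion for *endogeny* in the sense of Aldous and Bandyopadhyay [AB]. Warren [Wa] obtained an eigenvalue criterion for finite state spaces.

To our knowledge, Theorem 1 is the first convergence result at fixed size that reaches the AT threshold for spin glasses of bounded degree.

Several tools are borrowed. Controlling an iteration through its sensitivity to single couplings is the approach of [GSS]; compare the leave-one-out method of [BHX] and the local resampling of [BHY]. The symmetry of the linearised Bethe equations is used in [WF], and the notation $\prec$ is from [EKY]. The second moment argument of Section 7 is familiar from noise sensitivity [GPS].

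## 4. Belief propagation on the finite graph

### 4.1. Overview

Assume the hypotheses of Theorem 1 and fix $\kappa$ as in Theorem 6. Constants $C$ do not depend on $N$. Since $f_J'(x)=\sinh2J/(\cosh2J+\cosh2x)$,
$$|f'_J|\le\theta,\qquad|f_J''|\le2|f_J'|.\tag{6}$$

Write $Y\prec y$, or $Y=O_\prec(y)$, if $\mathbb P(|Y|>N^\epsilon y)\le N^{-D}$ for all $\epsilon,D>0$ and large $N$, uniformly in the edges, sites and times involved. This relation absorbs powers of $\log N$ and allows union bounds of polynomial size. It holds if $\|Y\|_{L^p}\le C_py$ for all $p$. Every induction involving $\prec$ below has a bounded number of steps.

**Scales.** Choose an integer $A\ge10$ with $\kappa^A\le b^{-10}$, and note that $\kappa^{-1}\le b$. Set
$$n=\Big\lfloor\frac{\gamma\log N}{3A^4}\Big\rfloor,\qquad m=A^2n,\qquad r=A^3n,\qquad R=A^4n.$$

**Resampling.** A *site* is a vertex or an undirected edge, and $\omega=(\omega_a)$ is the disorder indexed by sites. Let $\omega^a$ be $\omega$ with the coordinate $a$ independently resampled. Write $\partial_aF=F(\omega^a)-F(\omega)$. All other random variables, such as $x^{(0)}$, are called *auxiliary* and are never resampled.

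**Two linear systems.** Let $[g](x,\tilde x)=\int_0^1g'(x+z(\tilde x-x))\,dz$. Put $y^t=x^{(t)}(\omega)$, and choose a second orbit in one of two ways:

* **(I)** $\tilde y^t=x^{(t+1)}(\omega)$.
* **(II)** $\tilde y^t=x^{(t)}(\tilde\omega)$, where $\tilde\omega$ is $\omega$ with the value at a fixed site $a_0$ replaced by an independent auxiliary copy. We call $a_0$ the *defect*.

In either case define
$$w_e^t=[f_{J_e}](y^t_e,\tilde y^t_e),\quad Q_{ec}=\mathbf 1_{c\to e},\quad B_t=Q\operatorname{diag}(w^t),\quad\Gamma^{t,s}=B_{t-1}\cdots B_s.$$
For choice (I), the increments $\delta^t=x^{(t+1)}-x^{(t)}$ satisfy $\delta^t=\Gamma^{t,s}\delta^s$. For choice (II), $\Delta^t=\tilde y^t-y^t$ has the law of $\partial_{a_0}x^{(t)}$, and
$$\Delta^t=\Gamma^{t,\rho}\Delta^\rho+\sum_{s=\rho+1}^t\Gamma^{t,s}g^s,\qquad\|\Delta^\rho\|_1\le Cb^\rho.\tag{7}$$
Here $g^s$ is bounded and is supported on the at most $2d$ edges whose equation (2) contains $\omega_{a_0}$ explicitly. We also have the crude bounds
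$$\|\delta^{t+1}\|_\infty\le b\|\delta^t\|_\infty,\qquad\|\Delta^{t+1}\|_2\le b\|\Delta^t\|_2+C.\tag{8}$$

**Computation trees.** The tree $\mathbb T(e)$ is a copy of $\mathbb T$ whose root is labelled $e$. The children of a node labelled $e'$ are labelled by the edges $c\to e'$. A node used as an edge index stands for its label.

A node labelled $(i,j)$ *carries* the sites $i$ and $\{i,j\}$. A site is *behind* $e$ if it is the initial vertex of $e$ or is carried by a node of $\mathbb T(e)$ of depth $1,\dots,R$.

We call $e$ *$l$-regular* if the nodes of depth at most $l$ carry pairwise distinct sites, none of which is the defect (if there is one). The disorder on these nodes is then distributed as on $\mathbb T$. We write $X_e^{[l]}$ for the function $X^{[l]}$ evaluated on it.

A node $v$ of $\mathbb T(e)$ is *good* if its label is $(2R-|v|)$-regular, and *bad* otherwise. Descendants of good nodes are good. An *entry node* is a good node with no good strict ancestor.

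**Lemma 7.** *At each depth $l\le R$ of $\mathbb T(e)$, every label occurs at most twice, and there are $O(R)$ bad nodes and $O(R)$ entry nodes. The fraction of edges that are not $R$-regular is $O(Rb^{-R})$.*

*Proof.* Nodes correspond to non-backtracking walks from the initial vertex of $e$. Up to length $2R+1$ these stay in a ball with at most one cycle. There, two vertices are joined by at most two such walks of a given length, one for each direction around the cycle. This proves the first claim. It also shows that $O(R)$ nodes of depth at most $2R$ have a label incident to a given vertex.

A locally injective map from a tree to a forest is injective. So if $v$ is bad, the labels of its subtree down to depth $2R$ either touch the defect or cover the cycle. Thus $v$ lies above one of $O(R)$ fixed nodes. Entry nodes other than the root are children of bad nodes.

Finally, each edge labels exactly $b^R$ nodes of depth $R$ in all the trees $\mathbb T(e)$ together. Counting the bad ones gives the last claim. ∎

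The next two propositions are proved in Sections 4.2 and 4.3. Norms of rows and columns are Euclidean.

**Proposition 8 (Short times).** *We have $\|\delta^t\|_\infty\prec\kappa^t$ for $t\le R$. For both choices of weights and $n\le s\le t\le R$, the columns of $\Gamma^{t,s}$ have norm $\prec1$.*

**Proposition 9 (Long times).** *Let $R\le\tau=O(\log N)$. Suppose that for all sites $a$ and all $r\le t\le\tau$,*
$$\|\delta^t\|_\infty\prec b^n\kappa^r,\qquad\|\partial_ax^{(t)}\|_2\prec b^{2n}.\tag{9}$$
*Then the following holds for both choices of weights.*

*(a) Let $(z_e)_{e\in\mathcal E}$ be functions of $\omega$ and the auxiliary variables, with values in a Euclidean space, and let $U>0$ be deterministic. Suppose that $|z_e|\prec U$ for all $e$. Suppose also that $|\partial_az_e|\prec b^{-2An}U$ whenever $e$ is $R$-regular and $a$ is not behind $e$. Then*
$$|(\Gamma^{s+n,s}z)_e|\prec\kappa^nU\qquad\text{for all }e\text{ and }r\le s\le\tau-n.$$

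*(b) For $r\le s\le t\le\tau$, all rows and columns of $\Gamma^{t,s}$ have norm $\prec\kappa^{(t-s)/2}$.*

*Proof of Theorem 1 (using Propositions 8 and 9).*

**Step 1: logarithmic times.** Let $\mathsf H(\tau)$ be the statement that, for all $a$ and $r\le t\le\tau$,
$$\|\delta^t\|_\infty\prec\kappa^r,\qquad\|\partial_ax^{(t)}\|_2\prec b^n.$$
Proposition 8 and (7) with $\rho=n$ give $\mathsf H(R)$.

Assume $\mathsf H(\tau)$ for some $R\le\tau=O(\log N)$. By (8), the bounds (9) hold up to time $\tau+n$, so Proposition 9 applies up to that time. Let $R-n\le t\le\tau+n$ and use (7) with $\rho=r$. By Proposition 9(b), the first term has Euclidean norm
$$\prec b^r\kappa^{(R-n-r)/2}\le b^{-3r},$$
and the sum has norm $\prec1$. This gives the second bound of $\mathsf H(\tau+n)$.

If $a_0$ is not behind $e$, then $(\Gamma^{t,s}g^s)_e=0$ for $t-s<R$. The remaining terms are $\prec\kappa^{R/2}\le b^{-5r}$. So for $a$ not behind $e$, and $t$ in the same range,
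$$|\partial_ax_e^{(t)}|\prec b^{-3r}\le b^{-2An}\kappa^r.$$
For $\tau<t\le\tau+n$ we may therefore apply Proposition 9(a) with choice (I), $z=\delta^{t-n}$ and $U=\kappa^r$. It gives $\|\delta^t\|_\infty\prec\kappa^{n+r}$. This proves $\mathsf H(\tau+n)$.

Hence $\mathsf H(\tau)$ and Proposition 9(b) hold for every $\tau=O(\log N)$.

**Step 2: all times.** Use choice (I) and put $\kappa_*=\kappa^{1/4}$. Choose integers $L$ and $S\ge r$, both of order $\log N$, such that
$$\kappa_*^L\le N^{-1},\qquad b^LN^2\kappa_*^S\le\kappa_*^L.$$
For $r\le t\le S+L$, Cauchy–Schwarz gives
$$\|\delta^t\|_\infty=\|\Gamma^{t,r}\delta^r\|_\infty\prec\sqrt N\kappa^{t/2},\qquad\|\Gamma^{S+L,S}\|_{\infty\to\infty}\prec\sqrt N\kappa^{L/2}.$$
Proposition 8 covers $t<r$. So with probability at least $1-N^{-D}$,
$$\|\delta^t\|_\infty\le N\kappa_*^t\quad(t\le S+L),\qquad\|\Gamma^{S+L,S}\|_{\infty\to\infty}\le\tfrac12\kappa_*^L.\tag{10}$$

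On this event the first bound extends to all $t$ by induction. Let $t>S$, and suppose it holds at all times before $t+L$. Then the weights at times in $[S,t+L)$ differ from each other by at most $CN\kappa_*^S$. Hence, for large $N$,
$$\|\Gamma^{t+L,t}-\Gamma^{S+L,S}\|_{\infty\to\infty}\le CLb^LN\kappa_*^S\le\tfrac12\kappa_*^L,$$
and so $\|\delta^{t+L}\|_\infty\le\kappa_*^L\|\delta^t\|_\infty$. Summing the increments gives convergence at the stated rate. The limit solves (1) by continuity.

**Step 3: the law of the limit.** Steps 1 and 2 give $\sum_{t\ge r}\|\delta^t\|_\infty\prec\kappa^r$. For $R$-regular $e$ and $t<r$, Theorem 6(b) gives $\|\delta^t_e\|_{L^2}\le C\kappa^t$. Since the fields are bounded, Lemma 7 yields (5).

For fixed $k$, the variables $x_e^{(k)}$ have a dependency graph of bounded degree. Their empirical law therefore concentrates around its mean. By A2) and Lemma 7, this mean tends to $\nu$ as $N\to\infty$ followed by $k\to\infty$. Together with (5), this identifies the limiting empirical law of $x^{(\infty)}$. ∎

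### 4.2. Comparing with the tree / Proof of Proposition 8

Let $t\le R$. Expand $\delta_e^t$ by the linear recursion, stopping at entry nodes:
$$|\delta_e^t|\le\sum_{u\text{ entry},\ |u|\le t}\theta^{|u|}\,|\delta_u^{t-|u|}|+CR\,\theta^t.$$
Below an entry node the disorder and the starting values are independent. Theorem 6(b) therefore gives $\delta_u^{t-|u|}\prec\kappa^{t-|u|}$. By Lemma 7, $\|\delta^t\|_\infty\prec\kappa^t$.

To handle columns we reverse the edges. Fix $\rho\in\{n,r\}$ and consider the total fields
$$H_i=h_i+\sum_{k\sim i}f_{J_{ki}}(y^\rho_{(k,i)})=y^{\rho+1}_{(i,j)}+f_{J_{ij}}(y^\rho_{(j,i)})\qquad(j\sim i).\tag{11}$$
Define $\tilde H_i$ in the same way from $\tilde y$ and its disorder. Put
$$\pi_i=[\tanh](H_i,\tilde H_i)\in[C^{-1},1],\qquad\hat w^t_{(j,i)}=w^t_{(i,j)}\frac{\pi_j}{\pi_i},\qquad\hat B_t=Q\operatorname{diag}(\hat w^t).$$
A *product of length $k$* means either $B_{s+k-1}\cdots B_s$ or $\hat B_s\cdots\hat B_{s+k-1}$. For both kinds, the product of the weights along a path of $k$ steps is at most $C\theta^k$ in absolute value, because the factors $\pi$ telescope.

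Let $P$ be the matrix of edge reversal, $\Pi=\operatorname{diag}(\pi_i)_{(i,j)\in\mathcal E}$ and $\bar D_t=P\operatorname{diag}(w^t)P$. Then $Q^\top=PQP$ and $\hat B_t=\Pi^{-1}Q\bar D_t\Pi$. Consequently
$$P(\Gamma^{t,s})^\top P=\bar D_s\,\Pi\,\hat B_{s+1}\cdots\hat B_{t-1}\,\Pi^{-1}Q.\tag{12}$$
The same computation applies with the two kinds exchanged. So a column of a product of length $k$ has norm at most $C$ times the largest row norm of a product of the other kind of length $k-1$.

**Lemma 10.** *Let $(\rho,\eta)$ be $(n,\kappa^n)$ or $(r,b^n\kappa^r)$. Suppose that $\|\delta^t\|_\infty\prec\eta$ for $\rho\le t\le\tau$, where $R\le\tau=O(\log N)$. Then, within this range of times:*

*(a) For $\rho$-regular $e$, both $w^t_e$ and $\hat w_e^t$ equal $f'_{J_e}(X^{[\rho]}_e)\,(1+O_\prec(\eta))$.*

*(b) All rows and columns of products of length $k\le R$ have norm $\prec\kappa^k$.*

*Proof.* (a) On every edge, each of the two orbits varies by $O_\prec(\eta)$ over this range of times. Let $e=(j,i)$ be $\rho$-regular, and put $z=X_e^{[\rho]}$ and $f=f_{J_e}$. Neither depends on the defect. By Theorem 6(b), $y^t_e$ and $\tilde y_e^t$ are $z+O_\prec(\eta)$. The claim for $w$ follows from (6).

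For $\hat w$ we use the identity
$$[f](x,\tilde x)\;[\tanh]\big(z+f(x),z+f(\tilde x)\big)=f'(z)\;[\tanh]\big(x+f(z),\tilde x+f(z)\big).\tag{13}$$
To check it, put $\mathsf x=\tanh x$, $\mathsf z=\tanh z$ and $\mathsf t=\tanh J_e$. Then
$$\tanh(z+f(x))=\frac{\mathsf z+\mathsf{tx}}{1+\mathsf{txz}},\qquad\tanh(x+f(z))=\frac{\mathsf x+\mathsf{tz}}{1+\mathsf{txz}}.$$
The ratio of their derivatives in $\mathsf x$ is $\mathsf t(1-\mathsf z^2)/(1-\mathsf t^2\mathsf z^2)=f'(z)$, which does not depend on $x$. This gives (13).

Take $x=y^t_{(i,j)}$ and $\tilde x=\tilde y^t_{(i,j)}$. By (11), the two factors $[\tanh]$ in (13) are $\pi_j+O_\prec(\eta)$ and $\pi_i+O_\prec(\eta)$. This proves (a).

(b) By (12) it suffices to treat rows. By Lemma 7, the squared norm of row $e$ is at most twice the sum of the squared path weights over the nodes of depth $k$ in $\mathbb T(e)$. The bad nodes contribute $O(R\theta^{2k})$.

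Below an entry node $u$, keep the disorder down to depth $2R$ and continue it by fresh variables. This gives a stationary process on the subtree. By (a) and Theorem 6(b), each weight there, down to depth $k$, is $W_c(1+O_\prec(\eta))$. Since $\eta$ is at most a fixed negative power of $N$, the accumulated factor along a path is $1+O_\prec(\eta)$.

Theorem 6(a) with orthonormal $\zeta_v$ now bounds the contribution of this subtree by $O_\prec(\theta^{2|u|}\kappa^{2(k-|u|)})$. It remains to sum over the $O(R^2)$ entry nodes. ∎

Lemma 10(b) with $\rho=n$ and $\tau=R$ completes the proof of Proposition 8. ∎

### 4.3. Controlling long products / Proof of Proposition 9

Lemma 10 applies with $\rho=r$ and $\eta=b^n\kappa^r\le b^{-9m}$. Each weight is a Lipschitz function of boundedly many nearby fields and disorder variables. So (8) and (9) give
$$\|\partial_aw^t\|_2+\|\partial_a\hat w^t\|_2\prec b^{2n}.\tag{14}$$
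We prove both parts for both kinds of products.

*Proof of (a).* Expand the product over the nodes $v$ of depth $n$ in $\mathbb T(e)$. The bad ones contribute $O_\prec(\theta^nU)$. By Lemma 7, it suffices to show for each entry node $u$ with $|u|\le n$ that
$$\sum_{v\ge u,\ |v|=n}\Big(\prod_{u<c\le v}w_c\Big)z_v\prec\kappa^{n-|u|}U.\tag{15}$$
Here time indices and hats are suppressed.

Let $\mathcal B$ be the set of sites carried by the subtree of $u$ down to depth $(A+1)n$. These sites are distinct, and $|\mathcal B|\le Cb^{(A+1)n}$. Let $\mathcal B_v$ consist of those that are behind $v$.

Take one independent copy $\omega'$ of $\omega$. Let $\zeta_v$ be $z_v$ evaluated after replacing $\omega$ by $\omega'$ on $\mathcal B\setminus\mathcal B_v$. We make this replacement one site at a time. Each consecutive pair of configurations has the law of $(\omega,\omega^a)$, with $a$ not behind the $R$-regular edge $v$. Hence
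$$|z_v-\zeta_v|\prec|\mathcal B|\,b^{-2An}U,\qquad|\zeta_v|\prec U.$$

Next, continue $\omega|_{\mathcal B}$ to an infinite tree by fresh variables, and let $X_c,W_c$ be the resulting stationary process. For $u<c$ with $|c|\le n$, the variable $X_c^{[An]}$ depends only on $\omega|_{\mathcal B}$. By Theorem 6(b), it lies within $O_\prec(\kappa^{An})$ of $X_c$, and also of the variable $X_c^{[r]}$ computed in the graph. Lemma 10(a) therefore gives $w_c-W_c\prec b^{-10n}$.

So replacing $w_c$ by $W_c$ and $z_v$ by $\zeta_v$ changes the left side of (15) by
$$O_\prec\big(b^{-9n}U+b^{(2-A)n}U\big)=O_\prec(\kappa^nU).$$

Now condition on $\omega'$, on $\omega$ outside $\mathcal B$, and on the auxiliary variables. The law of the stationary process is unchanged. Each $\zeta_v$ becomes a function of $\omega|_{\mathcal B_v}$, so it is $\mathcal S_v$-measurable. For any $\epsilon>0$, Theorem 6(a) applies conditionally to $(N^\epsilon U)^{-1}\zeta_v\mathbf 1\{|\zeta_v|\le N^\epsilon U\}$. This proves (15). ∎

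*Proof of (b).* We show that rows and columns of products of length $k$ have norm $\prec U(k)$, where
$$U(k)=\kappa^{(k+\min(k,r))/2}.$$
This profile is chosen so that cutting a long product into two long pieces gains a power of $N$.

Lemma 10(b) gives the claim for $k\le R$. Assume it for all lengths up to some $k_0\ge R$, and let $k_0-n<k\le k_0$. In particular $k\ge3r$. Write a product of length $k+n$ as $M_{k+n}\cdots M_1$, with $M_j=Q\operatorname{diag}(w^j)$. Let $z_e$ be row $e$ of $M_k\cdots M_1$, so that $|z_e|\prec U(k)$.

Let $e$ be $R$-regular and let $a$ not be behind $e$. Telescoping gives
$$\partial_az_e=\sum_{j=1}^k\ \sum_{c\in\mathcal E}\mu^j_c\,(\partial_aw_c^j)\,(M_{j-1}\cdots M_1)_{c,\cdot},$$
where $\mu^j$ is row $e$ of $M_k\cdots M_{j+1}Q$, evaluated at $\omega^a$. The induction hypothesis also holds at $\omega^a$, which has the same law as $\omega$. We bound the $j$-th term in three ranges.

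* **$j>k-m$.** The vector $\mu^j$ has $\ell^1$ norm at most $Cb^m$ and is supported on labels of depth $1,\dots,m$ in $\mathbb T(e)$. These labels $c$ are $r$-regular, and $f'_{J_c}(X_c^{[r]})$ does not depend on $\omega_a$. So $\partial_aw^j_c\prec\eta$ by Lemma 10(a). The term is
$$\prec b^m\eta\,U(k-m)\le b^{-7m}U(k).$$

* **$m\le j\le k-m$.** By Cauchy–Schwarz and (14), the term is
$$\prec b^{2n}U(k-j)U(j)\le b^{2n}\kappa^{m/2}U(k)\le b^{2n-5An}U(k).$$
Here we used that one of $j$ and $k-j$ is at least $r$, and the other is at least $m$.

* **$j<m$.** Split $M_k\cdots M_{j+1}$ into products of lengths $r$ and $k-j-r\ge r$. Each of its entries is the scalar product of a row and a column, so
$$\|\mu^j\|_\infty\prec U(r)\,U(k-j-r)=\kappa^{(r-j)/2}U(k).$$
Also $\|M_{j-1}\cdots M_1\|_{2\to2}\le Cb^m$. By (14), the term is
$$\prec b^{m+2n}\kappa^{(r-m)/2}U(k)\le b^{-3m}U(k).$$

Thus $|\partial_az_e|\prec b^{-2An}U(k)$. By part (a), the rows of $M_{k+n}\cdots M_1$ have norm $\prec\kappa^nU(k)\le U(k+n)$. This holds for both kinds of products, so (12) gives the same bound for columns. We have passed from $k_0$ to $k_0+n$, and $O(\tau/n)=O(1)$ such steps suffice. ∎

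## 5. Response of the effective fields on the tree

This section proves Theorem 6. We begin with three facts that hold for every fixed point $\nu$.

For $u\le v$ let $T_{uv}=\prod_{u<c\le v}W_c$. Let $T_{uv}(x)$ be its value after replacing $X_v$ by $x$ and updating the ancestors of $v$ through (4). Set $\bar T_{uv}=\sup_{|x|\le K}|T_{uv}(x)|$ and $\bar T_v=\bar T_{\emptyset v}$. Then $\bar T_{uv}$ is independent of $\mathcal S_v$.

A change of $x$ contracts by $\theta$ at each step towards the root. By (6), $|T_{uv}'(x)|\le2(1-\theta)^{-1}|T_{uv}(x)|$. So $T_{uv}(\cdot)$ has constant sign, and
$$C^{-1}\bar T_{uv}\le|T_{uv}(x)|\le\bar T_{uv}\le\theta^{|v|-|u|}\qquad(|x|\le K).\tag{16}$$

Next, $T_v=T_uT_{uv}$, and $T_{uv}$ is $\mathcal S_u$-measurable. Thus (16) gives $C^{-1}\chi_k\chi_l\le\chi_{k+l}\le C\chi_k\chi_l$. By Fekete's lemma, $\lambda$ exists and
$$C^{-1}\lambda^k\le\chi_k\le C\lambda^k.\tag{17}$$

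Finally, let $\Phi_\ell$ be the $\mathcal D_\ell$-measurable map from the values at depth $\ell$ to the root value. Replace $X_v$ by $X_v+\xi_v\in[-K,K]$ for $|v|=\ell$. Let $\Psi_v$ be the change of the root value when only coordinate $v$ is replaced. Since the second derivatives of $\Phi_\ell$ are bounded, the total change is
$$\xi_\emptyset=\sum_{|v|=\ell}\Psi_v+O_\ell\Big(\sum_{v\ne v'}|\xi_v\xi_{v'}|\Big),\tag{18}$$
where $C^{-1}\bar T_v|\xi_v|\le|\Psi_v|\le\bar T_v|\xi_v|$ and $|\Psi_v-T_v\xi_v|\le C\xi_v^2$.

*Proof of Theorem 6.* Fix $\kappa_0,\kappa_1$ with $\max\{\theta,\sqrt\lambda,\lambda_L\}<\kappa_0<\kappa_1<\kappa$.

**Step 1: part (a) in $L^2$.** We assume only that $\|\zeta_v\|_{L^2}\le1$. Put
$$S_u=\sum_{v\ge u,\ |v|=k}T_{uv}\zeta_v,\qquad g_u(X_u)=\mathbb E[S_u\mid X_u].$$
The rest of the tree depends on $\mathcal S_c$ only through $X_c$, and the children of $u$ are exchangeable. Therefore $g_u=\mathcal L(b^{-1}\sum_cg_c)$, and
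$$\|g_u\|_{L^2(\nu)}\le\|\mathcal L^{k-|u|}\|\le C\kappa_0^{k-|u|}.$$

Let $D_u=\sum_cW_cg_c(X_c)-g_u(X_u)$ for $|u|<k$, and $D_u=\zeta_u-g_u(X_u)$ for $|u|=k$. Then
$$S_\emptyset=g_\emptyset(X)+\sum_{l=0}^k\sum_{|u|=l}T_uD_u.$$
Given $\mathcal D_l$ and $(X_u)_{|u|=l}$, the $T_u$ with $|u|=l$ are fixed, and the $D_u$ are independent and centred. So the $l$-th inner sum has second moment at most
$$\sum_{|u|=l}\mathbb E\bar T_u^2\;\mathbb E|D_u|^2\le C\chi_l\kappa_0^{2(k-l)}\le C\kappa_0^{2k}.$$
Summing over $l$ and rescaling, we obtain
$$\Big\|\sum_{|v|=k}T_v\zeta_v\Big\|_{L^2}\le C\kappa_1^k\max_v\|\zeta_v\|_{L^2}.\tag{19}$$

**Step 2: convergence without a rate.** Let $s_k=\sup\|Y^{(k)}-X\|_{L^2}$, where the supremum is over boundary laws in $\mathcal I$. The Efron–Stein inequality given $\mathcal D_l$, together with (16), yields $\|X-X^{[l]}\|_{L^2}^2\le C\chi_l$.

Now $Y^{(k)}$ is $\Phi_l$ applied to independent inputs whose laws tend to $\nu$ as $k\to\infty$. So $\|Y^{(k)}-X^{[l]}\|_{L^2}\to\|X-X^{[l]}\|_{L^2}$, uniformly in the boundary laws. Letting $l\to\infty$ gives $s_k\to0$. This step uses $\lambda<1$ but not $\lambda_L<1$.

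**Step 3: part (b) in $L^2$.** Start the recursion at depth $k+\ell$, and let $\xi_v$ be its difference from $X_v$. For $|v|=\ell$ these differences are $\mathcal S_v$-measurable and have $L^2$ norm at most $s=s_k$. The error term in (18) has norm $O_\ell(s^2)$.

By (19), the terms of (18) with $|\xi_v|\le\sqrt s$ contribute at most $C\kappa_1^\ell s+O_\ell(s^{3/2})$. For the other terms, $\mathbb E|\xi_v|\mathbf 1_{|\xi_v|>\sqrt s}\le s^{3/2}$, and therefore
$$\mathbb E\Big(\sum_v\bar T_v|\xi_v|\mathbf 1_{|\xi_v|>\sqrt s}\Big)^2\le C\chi_\ell s^2+O_\ell(s^3).$$
Hence $s_{k+\ell}\le C\kappa_1^\ell s_k+O_\ell(s_k^{3/2})$, with $C$ independent of $\ell$. Choose $\ell$ with $C\kappa_1^\ell\le\kappa^\ell/2$. Since $s_k\to0$, we get $s_k\le C\kappa^k$.

**Step 4: higher moments.** Let $Z_u=|S_u|$ with $|\zeta_v|\le1$ for part (a), and $Z_u=|\xi_u|$ for part (b). Let $a_k(p)$ be the supremum of $\mathbb EZ_u^p$ over boundary data $k$ levels below $u$. We know that $a_k(1)\le C\kappa^k$.

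Among the nodes $\ell$ levels below $u$, let $v$ have the largest value of $Z$ and $v'$ the second largest. In both cases $Z_u\le\bar T_{uv}Z_v+O_\ell(Z_{v'})$. So for integer $p\ge2$,
$$Z_u^p\le\sum_v\bar T_{uv}^pZ_v^p+C_{p,\ell}\sum_{v\ne v'}Z_v^{p-1}Z_{v'}.$$
Taking expectations and using independence,
$$a_{k+\ell}(p)\le C\chi_\ell\,\theta^{(p-2)\ell}a_k(p)+C_{p,\ell}\,a_k(p-1)\,a_k(1).$$
For large $\ell$ the first coefficient is at most $\kappa^{p\ell}/2$. Induction on $p$ gives $a_k(p)\le C_p\kappa^{pk}$.

Finally, $X^{[k]}-Y^{(k)}$ is the conditional expectation of $X-Y^{(k)}$ given $\mathcal D_k$ and the boundary values of $Y^{(k)}$. This yields the bound for $X^{[k]}-X$. ∎

## 6. Fixed point analysis

Place independent pairs $(Y_v,S_v)$ at depth $k$, independent of $\mathcal D_k$, with $|Y_v|\le K$ and $\mathbb ES_v^2\le1$. Propagate $Y$ by (4), and $S$ by $S_u=\sum_cf'_{J_c}(Y_c)S_c$. For both corollaries we show that, for some $\bar\kappa<1$ and uniformly in these data,
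$$\|S_\emptyset\|_{L^2}\le C\bar\kappa^k.\tag{20}$$

This implies all hypotheses of Theorem 1. With $Y_v=X_v$, independent signs $S_v$ give $\lambda<1$, and $S_v=g(X_v)$ gives $\lambda_L<1$. Next, interpolate linearly between $(X_v)$ and any independent boundary values. Integrating (20) along this segment gives $\|Y^{(k)}-X\|_{L^2}\le C\bar\kappa^k$. So $\nu$ attracts the set of all laws on $[-K,K]$.

*Proof of Corollary 3.* (a) The summands of $S_u$ are independent, and they are centred because $J$ is symmetric. Hence $\mathbb ES_u^2\le\lambda_0\max_c\mathbb ES_c^2$, which gives (20).

(b) Let $l>k$. Reversing all couplings at depth $l$ changes the sign of $Y^{(l)}$ and preserves $Y^{(k)}$, so these variables are orthogonal. By (22) below, (3) would force $s_k=\|Y^{(k)}\|_{L^2}\to0$. Also $s_{k+1}^2=b\,\mathbb Ef_J(Y^{(k)})^2>0$ for all $k$.

Apply (18) at $\nu=\delta_0$, where $\chi_\ell=\lambda_0^\ell$. The $\Psi_v$ are orthogonal, as one sees by reversing $J_v$. Hence
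$$s_{k+\ell}\ge C^{-1}\lambda_0^{\ell/2}s_k-O_\ell(s_k^2).$$
For large $\ell$ this contradicts $s_k\to0$. ∎

*Proof of Corollary 4.* We use two facts from [GSS, Section 6], valid for $h\ne0$. The iterates $\phi^{(k)}$ converge to $q$ uniformly on $[0,1]$, and $\phi'(q)>-\frac12$. Gaussian integration by parts also gives
$$\phi'(q)=\beta^2\,\mathbb E(\tanh\cdot\tanh')'(h+\beta\sqrt qZ)\le\alpha.$$

Put $F=\sqrt b\,f_{\beta/\sqrt b}$. As $b\to\infty$, $F$ and each of its derivatives converge uniformly to those of $\beta\tanh$. With independent fair signs $\varepsilon_c$,
$$Y_u=h+b^{-1/2}\sum_c\varepsilon_cF(Y_c),\qquad S_u=b^{-1/2}\sum_c\varepsilon_cF'(Y_c)S_c.$$

By Lindeberg's theorem, $Y_u$ is close in law to $h+\beta\sqrt tZ$, where $t=b^{-1}\sum_c\mathbb E\tanh^2Y_c$. This holds uniformly in the laws of the $Y_c$. The sets $\phi^{(k)}([0,1])$ are intervals, so they are closed under averaging, and they shrink to $q$. Hence for each $\epsilon>0$ there is $k_0$ such that, for all large $b$ and all nodes at least $k_0$ levels above the boundary,
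$$|\mathbb EF'(Y_u)^2-\alpha|\le\epsilon,\qquad|\mathbb E(FF')'(Y_u)-\phi'(q)|\le\epsilon.$$

Set $V_u=\mathbb E[F'(Y_u)^2S_u^2]$ and $M_u=\mathbb E[(FF')(Y_u)S_u]$. Let $V$ and $M$ be the maxima of $V_c$ and $|M_c|$ over the children of $u$. Removing one or two children changes $Y_u$ by $O(b^{-1/2})$. Expand in their contributions and average over their signs. This gives
$$\begin{aligned}V_u&=\big(\mathbb EF'(Y_u)^2+O(b^{-1/2})\big)\,b^{-1}\sum_cV_c+O\big(M^2+b^{-1/2}V\big),\\M_u&=\mathbb E(FF')'(Y_u)\;b^{-1}\sum_cM_c+O\big(b^{-1/2}\sqrt V\big),\end{aligned}\tag{21}$$
with constants depending only on $\beta$. The last term in the first line collects the off-diagonal terms of $S_u^2$.

(a) For large $b$, one level of the recursion bounds $(\sqrt V,M)$ componentwise through the matrix
$$\begin{pmatrix}\sqrt{\alpha+2\epsilon}&C\\\epsilon&|\phi'(q)|+\epsilon\end{pmatrix},$$
where $C$ depends only on $\beta$. If $\alpha<1$, then $|\phi'(q)|<1$, so the spectral radius is below one for small $\epsilon$. The first $k_0$ levels cost only a constant. Since $\mathbb ES_u^2=b^{-1}\sum_cV_c$, we obtain (20).

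(b) Take any fixed point $\nu$, with $Y_v=X_v$ and independent signs $S_v$. The off-diagonal terms in (21) then vanish, and $\mathbb ES_\emptyset^2=\chi_k$. So $\lambda\ge\alpha-2\epsilon>1$ for small $\epsilon$ and large $b$.

If $\nu=\delta_x$, then $f_J(x)$ must be nonrandom. This forces $x=0$ and hence $h=0$, which is excluded. Theorem 2 now shows that (3) fails. ∎

## 7. Proof of Theorem 2

Lemma 7 uses only A1) and $3R\le\gamma\log N$. It shows that for fixed $k<l$,
$$\lim_{N\to\infty}\frac1{|\mathcal E|}\sum_e\mathbb E\big(x_e^{(k)}-x_e^{(l)}\big)^2=\mathbb E\big(Y^{(k)}-Y^{(l)}\big)^2,\tag{22}$$
where the boundary values at depths $k$ and $l$ are independent. So (3) says that $(Y^{(k)})$ is Cauchy in $L^2$. The converse assertion of the theorem therefore follows from Step 2 in Section 5.

Assume (3). Then $\Lambda^k\nu_0$ converges, and its limit $\nu$ is a fixed point because $\Lambda$ is continuous. Given $\mathcal D_k$ and the boundary values of $Y^{(k)}$, the variable $Y^{(l)}$ is $\Phi_k$ applied to i.i.d. inputs with law $\Lambda^{l-k}\nu_0$. Hence
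$$\liminf_{l\to\infty}\mathbb E\big(Y^{(k)}-Y^{(l)}\big)^2\ge\mathbb E\operatorname{Var}(X\mid\mathcal D_k)=:I_0(k).$$
Thus $I_0(k)\to0$. Suppose that $\nu$ has positive variance and $\lambda>1$. We show that $I_0(k)$ is bounded below, which is a contradiction.

Given $\mathcal D_k$, let $X=\sum_SX_S$ be the Hoeffding decomposition in the variables $(X_v)_{|v|=k}$, so that $I_0=\sum_{S\ne\emptyset}\mathbb EX_S^2$. Let $\nabla_v$ be the identity minus expectation over $X_v$. Then
$$I_1:=\sum_S|S|\,\mathbb EX_S^2=\sum_v\mathbb E(\nabla_vX)^2,$$
$$I_2:=\sum_S|S|(|S|-1)\,\mathbb EX_S^2=\sum_{v\ne v'}\mathbb E(\nabla_v\nabla_{v'}X)^2.$$
By Cauchy–Schwarz, $I_0\ge I_1^2/(I_1+I_2)$. The derivative of $X$ in $X_v$ is $T_v(\cdot)$, which has constant sign. So (16) and (17) give $C^{-1}\lambda^k\le I_1\le C\lambda^k$.

To bound $I_2$, let $u$ be the last common ancestor of $v$ and $v'$, and let $c\le v$ and $c'\le v'$ be children of $u$. As a function of $X_u$, the root value has second derivative at most $C\bar T_u$ in absolute value. Moreover, $X_u$ is additive in the contributions of $c$ and $c'$. Therefore
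$$|\nabla_v\nabla_{v'}X|\le C\,\bar T_u\,\bar T_{cv}\,\bar T_{c'v'}.$$
The three factors are independent. Since $\lambda>1$,
$$I_2\le C\sum_{l<k}\chi_l\,\chi_{k-l-1}^2\le C\lambda^{2k}\sum_{l\ge0}\lambda^{-l}\le C\lambda^{2k}.$$
Hence $I_0(k)\ge C^{-1}$ for all $k$. ∎
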